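\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Si}{\operatorname{Si}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Ordered level spacings: exact probability densities and the odd-even effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered spacings of a spectrum are the distances from a level to its closest, second closest and, in general, $k$-th closest neighbour. In this work their joint distribution is expressed by scalar Fredholm determinants for the infinite-dimensional GOE, GUE and GSE. This gives the exact closest and farther neighbour densities, and the exact density of the ratio of successive ordered spacings. For large $k$ and every Dyson index $\beta>0$, the $k$-th closest neighbour spacing is proved to become Gaussian, and its variance is found including the constant term. Its mean is shown to equal $k/2+1/4$, plus smooth decaying corrections, plus an alternating part with leading term $-(-1)^kA_\beta k^{-3/\beta}$. The amplitude $A_\beta$ is positive and explicit. For the GUE this odd-even effect decays as $k^{-3/2}$, whereas the existing two-point approximation gives $k^{-3}$.
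\end{abstract}

\section{Introduction}

The spectral fluctuations of quantum systems with chaotic classical dynamics are modelled by the Gaussian orthogonal (GOE), unitary (GUE) and symplectic (GSE) ensembles of random matrix theory \cite{BGS,Mehta}. These are the cases $\beta=1,2,4$ of a family of ensembles defined for all $\beta>0$. Most spacing statistics look in one direction along the spectrum. In perturbation theory, however, levels matter according to their distance from a given level, on whichever side they lie.

For this reason Srivastava, Lakshminarayan, Tomsovic and B\"acker \cite{SLTB} studied the closest neighbour (CN), farther neighbour (FN) and $k$-th closest neighbour ($k$CN) spacings. They approximated the CN and FN densities by those of $3\times3$ matrices. For large $k$ they proposed a Gaussian, with mean and variance estimated heuristically from two-point correlations. Their data showed two departures from these estimates: a shift of the variance, and an odd-even effect in the mean that was stronger than predicted. The density of the ratio CN/2CN was left as an open problem.

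Several exact results bear on these questions. For the GUE the CN density is due to Forrester and Odlyzko \cite{FO}, and the joint density of two consecutive spacings to Nishigaki \cite{Nishigaki}. For even weights, the moduli of the eigenvalues split into two independent determinantal processes when $\beta=2$, and for the classical even weights every second modulus is determinantal when $\beta=1$ \cite{For06,BF}. Small-matrix formulas for the ratio CN/2CN were derived in Ref.~\cite{SRP}. For general $\beta$, a central limit theorem for the number of levels on one side of a fixed level is stated in Ref.~\cite{LV}. The decay of correlations was bounded in Refs.~\cite{QV,DM}, and the leading term of the pair correlation was found by Assiotis \cite{Assiotis}. The $k$CN spacing depends on the joint distribution of the counts on both sides, which these general $\beta$ results do not provide.

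In this paper the $3\times3$ model is first replaced by exact formulas, for all $k$ and all three symmetry classes (section~\ref{sec:exact}). The main result is the large $k$ behaviour for every $\beta>0$, Eqs.~\eqref{eq:mean}--\eqref{eq:gauss}, which gives both the odd-even effect and the shift of the variance (section~\ref{sec:large}). The ratio densities follow in section~\ref{sec:ratio}.

The large $k$ analysis starts from the phase diffusion of Killip and Stoiciu \cite{KS}, in the form given for a fixed level by Valk\'o and Vir\'ag \cite{VVPalm}. Differential equations for the Fourier modes of a single such phase were used in Refs.~\cite{QV,Assiotis}; here two coupled phases are needed. The resulting powers and amplitudes have the form familiar from Haldane's harmonic fluid theory \cite{Haldane} and from Fisher--Hartwig asymptotics; see Ref.~\cite{CMNN} for the latter at general $\beta$. The amplitudes are fixed using a theorem of Lambert and Najnudel \cite{LN}.

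\section{Ordered spacing probability densities}\label{sec:exact}

Take $N$ eigenphases $\theta_j\in(-\pi,\pi]$ with joint probability density (JPD) proportional to $\prod_{i<j}|\ue^{\ui\theta_i}-\ue^{\ui\theta_j}|^\beta$. Fix one of them at zero and unfold the others by $x=N\theta/2\pi$. As $N\to\infty$ they converge to the reduced Palm process of $\mathrm{Sine}_\beta$, that is, to the bulk spectrum seen from a typical level \cite{LV,QV,VVPalm}. The circular and Gaussian ensembles have the same bulk limit. All results below concern this limit.

Let $s_1<s_2<\cdots$ be the moduli of the levels, so that $s_k$ is the $k$CN spacing. If $\cN(s)$ is the number of these moduli in $(0,s]$, then
\begin{equation}\label{eq:dual}
 \Prob(s_k>s)=\Prob(\cN(s)<k).
\end{equation}

\subsection{Generating functional}

The joint distribution of the $s_k$ is determined by $E_\beta[f]=\langle\prod_k f(s_k)\rangle$. Here $f=1-g$ is a step function, $|f|\le1$, and $g$ has bounded support. The limiting process has a density, so $E_\beta[f]$ is the limit of its finite $N$ values. It is calculated for $\beta=1,2,4$ in the following steps.

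\begin{enumerate}
\item Put $w(\theta)=f(N|\theta|/2\pi)+(2\pi\eta/N)\delta(\theta)$ and average $\prod_jw(\theta_j)$ with no phase fixed. The JPD vanishes when two phases coincide, so the average is affine in $\eta$. The coefficient of $\eta$ is the finite $N$ value of $E_\beta[f]$.

\item Take $N=2n$ for $\beta=1,2$ and $N=n$ for $\beta=4$. Write the Vandermonde determinant (the confluent one for $\beta=4$) in the basis $\cos l\theta$, $\sin l\theta$ with $l=\frac12,\dots,n-\frac12$. Now apply the integration formulas of Andr\'eief and de Bruijn, as in Ref.~\cite{TW}. Since $w$ is even, the cosine--sine blocks vanish for $\beta=2$, and they are the only blocks of the Pfaffian that survive for $\beta=1,4$. For $\beta=1,2,4$ respectively, the average is therefore
\begin{align*}
 &\det\Big[\frac{l'}{\pi}\int_0^\pi\ud\theta'\,w(\theta')\sin l'\theta'\int_{-\theta'}^{\theta'}\ud\theta\,w(\theta)\cos l\theta\Big],\\
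 &\det\Big[\frac1\pi\int_{-\pi}^{\pi}w\cos l\theta\cos l'\theta\,\ud\theta\Big]\,
  \det\Big[\frac1\pi\int_{-\pi}^{\pi}w\sin l\theta\sin l'\theta\,\ud\theta\Big],\\
 &\det\Big[\frac1{2\pi}\int_{-\pi}^{\pi}w\Big(\cos l\theta\cos l'\theta+\frac{l'}{l}\sin l\theta\sin l'\theta\Big)\ud\theta\Big].
\end{align*}
The normalisation is correct because each matrix is the identity for $w=1$.

\item Set $p=l/n$ and $q=l'/n$. For $\beta=1$ use $f(x)f(y)=1-g(x)-f(x)g(y)$ and $\cos l'\pi=0$. The matrix containing $\eta$ then has entries
\[
 \delta_{ll'}-\frac1nB_\beta(p,q)+\frac\eta n\,[1-\phi_\beta(q)],
\]
where $\phi_2=\phi_4=0$, $\phi_1(q)=\pi q\int_0^\infty g(y)\sin\pi qy\,\ud y$, and
\begin{subequations}\label{eq:B}
\begin{align}
 B_2&=2\int_0^\infty g(x)\cos\pi px\cos\pi qx\,\ud x,\\
 B_1&=B_2+2\pi q\int_0^\infty\ud y\,g(y)\sin\pi qy\int_0^y\ud x\,f(x)\cos\pi px,\\
 B_4&=2\int_0^\infty g(x)\Big[\cos2\pi px\cos2\pi qx+\frac qp\sin2\pi px\sin2\pi qx\Big]\ud x.
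\end{align}
\end{subequations}
The second matrix for $\beta=2$ is $\delta_{ll'}-B_-(p,q)/n$, where $B_-$ is $B_2$ with sines in place of cosines.

\item In an orthonormal basis whose first vector is constant, $\eta$ occurs in the first row only. Its coefficient is found by replacing that row with the one multiplying $\eta$. In the original basis this subtracts from $B_\beta$ its average over $p$, and adds $\phi_\beta$. Finally, expand the determinant in principal minors. Each term is a Riemann sum of a continuous function, and Hadamard's inequality gives a summable bound, so $n\to\infty$ may be taken term by term.
\end{enumerate}
The result, in terms of Fredholm determinants on $L^2(0,1)$, is
\begin{equation}\label{eq:E}
\begin{gathered}
 E_1[f]=\det(1-K_1),\quad E_2[f]=\det(1-K_2)\det(1-B_-),\quad E_4[f]=\det(1-K_4),\\
 K_\beta(p,q)=B_\beta(p,q)-\int_0^1B_\beta(p',q)\,\ud p'+\phi_\beta(q).
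\end{gathered}
\end{equation}
The case $\beta=2$ restates the known factorisation \cite{For06,BF}, and is included for completeness.

\subsection{Closest, farther and $k$-th closest neighbour spacings}

Choose $g=1-z$ on $[0,s]$ and zero elsewhere. Then Eq.~\eqref{eq:E} gives $E_\beta(s;z)=\langle z^{\cN(s)}\rangle$. With
\[
 S^s_\pm(p,q)=\frac{\sin\pi s(p-q)}{\pi(p-q)}\pm\frac{\sin\pi s(p+q)}{\pi(p+q)},
\]
the kernels are
\begin{equation}\label{eq:Bs}
\begin{gathered}
 B_1=(1-z)\Big[S_+^s+z\frac qpS_-^s\Big],\qquad \phi_1=(1-z)(1-\cos\pi qs),\\
 B_2=(1-z)S_+^s,\qquad B_-=(1-z)S_-^s,\qquad B_4=\frac{1-z}2\Big[S_+^{2s}+\frac qpS_-^{2s}\Big].
\end{gathered}
\end{equation}
By Eq.~\eqref{eq:dual}, the exact densities are
\begin{equation}\label{eq:dens}
 P_{k\mathrm{CN}}(s)=-\frac{\ud}{\ud s}\sum_{m<k}\frac{\partial_z^mE_\beta(s;0)}{m!},\qquad
 P_{\mathrm{FN}}(s)=2p_\beta(s)+\frac{\ud}{\ud s}E_\beta(s;0).
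\end{equation}
The CN density is the case $k=1$, and $p_\beta$ is the classical exact density of consecutive spacings \cite{Mehta}. The second formula holds because CN and FN are the minimum and maximum of two variables which both have density $p_\beta$ \cite{SLTB}.

\section{$k$-th closest neighbour spacings for large $k$}\label{sec:large}

In this section $\beta>0$ is arbitrary and fixed. Define the even entire function
\begin{equation}\label{eq:h}
 h(a)=\lim_{l\to\infty}l^{2a^2/\beta}\prod_{j=1}^l\frac{\Gamma(1+\beta j/2)^2}{\Gamma(1+\beta j/2+a)\,\Gamma(1+\beta j/2-a)}.
\end{equation}
The limit is locally uniform, since the $j$-th factor is $1-2a^2/(\beta j)+O(j^{-2})$. In particular $h(0)=1$ and $h(1)=\Gamma(1+2/\beta)$. Put
\begin{equation}\label{eq:A}
 A_\beta=\frac{2^{1+1/\beta}}{\pi^{2+3/\beta}}\,\Gamma\Big(1+\frac2\beta\Big)\,h\big(\tfrac12\big)^2>0,\qquad \kappa_\beta=-\tfrac12h''(0).
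\end{equation}

The following will be proved for the mean $\mu_k$ and variance $\sigma_k^2$ of $s_k$. There are polynomials $U_j$ and $\tilde U_j$, depending on $\beta$, such that for every $\tau<12/\beta$
\begin{equation}\label{eq:mean}
\begin{aligned}
 \mu_k={}&\frac k2+\frac14-\frac{3}{2\pi^2\beta k}+\sum_{2\le j<12/\beta}\frac{U_j(\ln k)}{k^j}\\
 &-\frac{(-1)^k}{k^{3/\beta}}\Bigg[A_\beta+\sum_{1\le j<9/\beta}\frac{\tilde U_j(\ln k)}{k^j}\Bigg]+O(k^{-\tau}).
\end{aligned}
\end{equation}
The variance satisfies
\begin{equation}\label{eq:var}
 \sigma_k^2=\frac{\ln(2\pi k)}{2\pi^2\beta}+\frac{\kappa_\beta}{4\pi^2}+\frac1{48}+o(1).
\end{equation}
Finally, a histogram of $s_k$ with any fixed bin width $\delta>0$ becomes Gaussian:
\begin{equation}\label{eq:gauss}
 \sup_x\left|\frac{\sigma_k}{\delta}\Prob(x<s_k\le x+\delta)-\frac{\ue^{-(x-\mu_k)^2/2\sigma_k^2}}{\sqrt{2\pi}}\right|\to0.
\end{equation}
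The proof occupies sections~\ref{sec:phase}--\ref{sec:mean}. The letter $c$ denotes constants whose value may change.

\subsection{Phase representation}\label{sec:phase}

Let $Z$ be a complex Brownian motion with independent standard real and imaginary parts. The equations
\[
 \ud\Psi_\lambda=\lambda\,\ud t+\frac2{\sqrt{\beta t}}\Re\big[(\ue^{-\ui\Psi_\lambda}-1)\,\ud Z\big],\qquad\Psi_\lambda(0+)=0,\qquad\lambda\in\mathbb R,
\]
have a unique solution with $\lambda\Psi_\lambda\ge0$ and $\langle\Psi_\lambda(t)\rangle=\lambda t$ \cite{KS}. It is continuous and strictly increasing in $\lambda$. The levels seen from a typical level are distributed as the solutions $x$ of $\Psi_{2\pi x}(1)\in2\pi\Z$. This is Theorem~1 of Ref.~\cite{VVPalm}, written in terms of the phase function of Ref.~\cite[Corollary~51]{VVzeta}.

Put $X(s)=\Psi_{2\pi}(s)/2\pi$ and $Y(s)=-\Psi_{-2\pi}(s)/2\pi$. By Brownian scaling, for each fixed $s$,
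\begin{equation}\label{eq:floor}
 \cN(s)\ \text{ has the same distribution as }\ \lfloor X(s)\rfloor+\lfloor Y(s)\rfloor.
\end{equation}
With $\mathbf B=(\Re Z,\Im Z)$, the two phases obey
\begin{align*}
 \ud X&=\ud s+s^{-1/2}\mathbf d_1(X)\cdot\ud\mathbf B,&\mathbf d_1(x)&=\frac{(\cos2\pi x-1,\ \sin2\pi x)}{\pi\sqrt\beta},\\
 \ud Y&=\ud s+s^{-1/2}\mathbf d_2(Y)\cdot\ud\mathbf B,&\mathbf d_2(y)&=\frac{(1-\cos2\pi y,\ \sin2\pi y)}{\pi\sqrt\beta}.
\end{align*}
At the integers the noise vanishes and the drift is positive. By the comparison theorem, neither phase falls below an integer that it has reached. The maximal inequality, applied at the successive hitting times, then gives $\Prob(X(t)\ge m)\le t^m$ for $t<1$, and likewise for $Y$. Thus any given exponential moment is finite for sufficiently small $t$. The quadratic variation over $[t,s]$ is at most $c\ln(s/t)$. Hence for each $r>0$ there is a $c$ such that
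\begin{equation}\label{eq:tail}
 \big\langle\ue^{r|X(s)-s|+r|Y(s)-s|}\big\rangle\le c\,s^c,\qquad s\ge1.
\end{equation}

The generator of $(X,Y)$ is $\partial+\cL/s$, where $\partial=\partial_x+\partial_y$, $\cL=\frac12\sum_{ij}\mathsf D_{ij}\partial_i\partial_j$ and $\mathsf D_{ij}=\mathbf d_i\cdot\mathbf d_j$. For $v=(a,b)\in\mathbb C^2$ write
\[
 e_v(x,y)=\ue^{2\pi\ui(ax+by)},\qquad u=a+b,\qquad n=a-b,\qquad\gamma(v)=\frac{u^2+3n^2}\beta.
\]
Then $\partial e_v=2\pi\ui u\,e_v$ and
\begin{equation}\label{eq:L}
 \cL e_v=-\gamma(v)e_v+\frac4\beta\big[an\cos2\pi x-bn\cos2\pi y+ab\cos2\pi(x+y)\big]e_v.
\end{equation}
Every cosine in Eq.~\eqref{eq:L} changes $u$. The odd-even effect will come from the two waves with $u=0$ and $n=\pm1$. They are unaffected by the drift, change sign when either phase advances by one, and have $\gamma=3/\beta$.

\subsection{Number of levels around a given level}\label{sec:count}

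Fix $0<\tau<12/\beta$ and put $L=\lceil12/\beta\rceil$. Write $[R,F]=\int_{[0,1]^2}RF\,\ud x\,\ud y$, and let $\cL^*$ be the formal adjoint of $\cL$. The distribution of $\cN(s)$ is found up to $O(s^{-\tau})$ in six steps.

\begin{enumerate}
\item \emph{Approximate martingales.} Let $|\Re n|\le1$ and $P_0=e_v$. Define finite combinations $P_j$ of the waves $e_{v+m}$, $m\in\Z^2$, by
\begin{equation}\label{eq:P}
 (\partial-2\pi\ui u)P_{j+1}+(\cL+\gamma(v)-j)P_j=0.
\end{equation}
Call the waves with $m=(l,-l)$ resonant. They are annihilated by $\partial-2\pi\ui u$, which is invertible on the others. By Eq.~\eqref{eq:L}, $\cL$ does not couple different resonant waves. The resonant components of Eq.~\eqref{eq:P} hold automatically for $j=0$. For $j\ge1$ they fix the resonant part of $P_j$, after division by
\[
 \gamma(v)-j-\gamma\big(v+(l,-l)\big)=-j-12\,l(l+n)/\beta,
\]
whose real part is at most $-j$. The other components fix the non-resonant part of $P_{j+1}$. Now set
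\[
 M_v(s)=s^{\gamma(v)}\ue^{-2\pi\ui us}\sum_{j=0}^Js^{-j}P_j.
\]
Applying $\partial_s+\partial+\cL/s$ leaves only $s^{\gamma-J-1}\ue^{-2\pi\ui us}(\cL+\gamma-J)P_J$. By It\^o's formula and Eq.~\eqref{eq:tail}, the limit
\[
 C(v)=\lim_{s\to\infty}\big\langle M_v(s;X(s),Y(s))\big\rangle
\]
exists uniformly on bounded sets of $v$ once $J$ is large, and does not depend on $J$. Hence $C$ is analytic for $|\Re n|<1$ and continuous for $|\Re n|\le1$. Take also $J\ge L$. For real $v$ the waves are bounded, so
\begin{equation}\label{eq:MC}
 s^{-\gamma(v)}\big(\langle M_v(s)\rangle-C(v)\big)=O(s^{-L}).
\end{equation}
For purely imaginary $v$ one has $e_v>0$ and $|P_j|\le c\,e_v$, so
\begin{equation}\label{eq:Cim}
 C(v)=\lim_{s\to\infty}s^{\gamma(v)}\big\langle e_v(X(s)-s,Y(s)-s)\big\rangle.
\end{equation}

\item \emph{Approximate densities.} Let $u$ be real and $n\in\{0,\pm1\}$. Starting from $Q_0=e_{-v}$, solve in the same way
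\begin{equation}\label{eq:Q}
 (\partial+2\pi\ui u)Q_{j+1}=(\cL^*+\gamma(v)+j)Q_j,\qquad0\le j<L,
\end{equation}
with the resonant part of $Q_L$ set to zero. The divisors are now $j-12\,l(l+n)/\beta$ with $1\le j<12/\beta$. They do not vanish, because $l(l+n)$ is an integer. The coefficients of the $Q_j$ are polynomials in $u$, and
\begin{equation}\label{eq:R}
 R_v(s)=s^{-\gamma(v)}\ue^{2\pi\ui us}\sum_{j=0}^Ls^{-j}Q_j
 \quad\text{satisfies}\quad
 (\partial_s+\partial-\cL^*/s)R_v=O(s^{-\gamma(v)-L-1}).
\end{equation}

\item \emph{Biorthogonality.} For $\nu\in[0,1)$ let $I_\nu$ be the set of $v\in(\nu,\nu)+\Z^2$ with $|n|\le1$ and $|u|\le5$. All other points of this lattice have $\gamma\ge12/\beta$. For $v,v'\in I_\nu$, with primes referring to $v'$,
\[
 [R_v,M_{v'}]=s^{\gamma'-\gamma}\ue^{2\pi\ui(u-u')s}\,\Pi(1/s),
\]
where $\Pi$ is a polynomial with $\Pi(0)=\delta_{vv'}$. The product $R_vM_{v'}$ is periodic, so integration by parts shows that the $s$-derivative of the left side is $O(s^{\gamma'-\gamma-L-1})$. If $u\ne u'$, the lowest term of $\Pi$ survives differentiation, so $\Pi(1/s)=O(s^{-L-1})$. If $u=u'$, then $n-n'$ is even, hence $\gamma=\gamma'$ and $\Pi(1/s)=\Pi(0)+O(s^{-L})$. In both cases, uniformly in $\nu$,
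\begin{equation}\label{eq:bi}
 s^{-\gamma(v')}\big([R_v,M_{v'}]-\delta_{vv'}\big)=O(s^{-L}).
\end{equation}

\item \emph{Averaging over one scale.} Fix $\Lambda\ge2$, and let $T_s$ be the transition operator of $(X,Y)$ from time $s$ to time $\Lambda s$. Let $\bar T_s$ be that of a Gaussian step with mean $(\Lambda-1)s(1,1)$ and covariance $\bar{\mathsf D}\ln\Lambda$, where
\[
 \bar{\mathsf D}=\frac1{\pi^2\beta}\begin{pmatrix}2&-1\\-1&2\end{pmatrix}
\]
is the spatial average of $\mathsf D$. Thus $\bar T_se_v=\Lambda^{-\gamma(v)}\ue^{2\pi\ui u(\Lambda-1)s}e_v$. We claim that
\begin{equation}\label{eq:TV}
 \sup_{|F|\le1}\|T_sF-\bar T_sF\|_\infty\to0\qquad(s\to\infty).
\end{equation}

To prove this, take any sequence of times $s\to\infty$ and of starting points. Let $W(t)$ be the martingale part of the displacement at time $s\ue^t$, for $0\le t\le t_*=\ln\Lambda$. It solves an equation whose coefficients, and all their spatial derivatives, are bounded uniformly in $s$. The Jacobian of this flow is diagonal, and its entries $\xi_i(t)$ are stochastic exponentials with bounded integrands. So $W$, $\xi_i$ and $1/\xi_i$ are tight in $C[0,t_*]$. Moreover, the first two Malliavin derivatives of $W(t_*)$ are bounded in every $L^p$ \cite[section~2.2]{Nualart}, and its Malliavin matrix is
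\[
 \mathsf M_{ij}=\int_0^{t_*}\frac{\xi_i(t_*)\xi_j(t_*)}{\xi_i(t)\xi_j(t)}\,\mathsf D_{ij}\,\ud t.
\]
The difference $\mathsf D-\bar{\mathsf D}$ is a combination of the three cosines in Eq.~\eqref{eq:L}. Their arguments contain the fast phase $2\pi s\ue^t$ or $4\pi s\ue^t$. The Riemann--Lebesgue lemma holds uniformly on compact subsets of $C[0,t_*]$. Therefore $\mathsf D$ may be replaced by $\bar{\mathsf D}$ in $\mathsf M$ and in the quadratic variation of $W$, with errors tending to zero in probability. It follows that $W(t_*)$ converges in distribution to the stated Gaussian. Since $\bar{\mathsf D}$ is positive definite, it also follows that $\Theta=\det\mathsf M/(\epsilon+\det\mathsf M)$ satisfies $\lim_{\epsilon\to0}\limsup_s\langle1-\Theta\rangle=0$.

The convergence is upgraded by a standard smoothing argument (compare Ref.~\cite{NP}). Let $D$ be the Malliavin derivative. For smooth $\varphi$,
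\[
 \Theta\,\partial_i\varphi(W)=\Big(D[\varphi(W)],\ \sum_j\frac{(\operatorname{adj}\mathsf M)_{ij}}{\epsilon+\det\mathsf M}\,DW_j\Big)_{L^2[0,t_*]},
\]
with $W$ evaluated at $t_*$. Integration by parts gives $|\langle\Theta\,\partial_i\varphi(W)\rangle|\le c_\epsilon\|\varphi\|_\infty$. So a shift by $y$ changes the $\Theta$-weighted law of $W(t_*)$ by at most $c_\epsilon|y|$ in total variation. Consequently, convolution with a narrow smooth bump changes the unweighted law by an amount that is uniformly small for large $s$. The convolved laws converge in total variation, which proves Eq.~\eqref{eq:TV}.

\item \emph{Iteration over scales.} Consider measurable $F$ with $|F|\le1$ and $F(x+1,y)=F(x,y+1)=\ue^{2\pi\ui\nu}F(x,y)$. Put
\[
 \cE_s(F)=\langle F(X(s),Y(s))\rangle-\sum_{v\in I_\nu}C(v)\,[R_v(s),F],\qquad
 \varepsilon(s)=\sup_{\nu,F}|\cE_s(F)|.
\]
The function $\varepsilon$ is locally bounded on $[1,\infty)$. As $\cE_s$ is a finite measure, the supremum may be restricted to smooth $F$. Pair $R_v$ with the solution of the backward Kolmogorov equation, and integrate Eq.~\eqref{eq:R} from $s$ to $\Lambda s$. Together with Eq.~\eqref{eq:TV}, this gives
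\[
 \cE_{\Lambda s}(F)=\cE_s(T_sF)+O(s^{-L})=\cE_s(\bar T_sF)+o(1)\,\varepsilon(s)+O(s^{-L}).
\]
Expand $\bar T_sF$ in the waves $e_v$, $v\in(\nu,\nu)+\Z^2$. The coefficients are at most $\Lambda^{-\gamma(v)}$ in modulus. The waves outside $I_\nu$ therefore contribute at most $c\Lambda^{-12/\beta}\varepsilon(s)$, with $c$ independent of $\Lambda$. For $v\in I_\nu$ one has $e_v=s^{-\gamma}\ue^{2\pi\ui us}M_v+O(1/s)$, so Eqs.~\eqref{eq:MC} and \eqref{eq:bi} give $\cE_s(e_v)=O(s^{-L})+O(\varepsilon(s)/s)$. Hence
\[
 \varepsilon(\Lambda s)\le\big[c\Lambda^{-12/\beta}+o(1)\big]\varepsilon(s)+O(s^{-L}).
\]
Choose $\Lambda$ so that $c\Lambda^{-12/\beta}<\frac12\Lambda^{-\tau}$. Iteration then shows that $\varepsilon(s)=O(s^{-\tau})$.

\item \emph{Fourier inversion.} Take $F=\exp[2\pi\ui\nu(\lfloor x\rfloor+\lfloor y\rfloor)]$, which equals one on the unit square. Let $\chi(u)$ be smooth and even, equal to one for $|u|\le4$, and supported in $|u|<5$. Inserting $\chi(u)$ in the sum over $I_\nu$ costs $O(s^{-\tau})$ and makes the sum smooth and periodic in $\nu$. Multiply by $\ue^{-2\pi\ui\nu m}=\ue^{-\ui\pi(u+n)m}$ and integrate over $\nu$. Write $C_n(u)=C(v)$ and $w_{jn}(u)=[Q_j,1]$. By Eq.~\eqref{eq:floor}, uniformly in $m\in\Z$,
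\begin{equation}\label{eq:count}
\begin{gathered}
 \Prob(\cN(s)=m)=\tilde P(s,m)+O(s^{-\tau}),\\
 \tilde P(s,m)=\frac12\sum_{|n|\le1}(-1)^{nm}\sum_{j=0}^L\int\chi\,C_nw_{jn}\,s^{-j-(u^2+3n^2)/\beta}\,\ue^{\ui\pi u(2s-m)}\,\ud u.
\end{gathered}
\end{equation}
\end{enumerate}

Two further properties are needed. First, for any $\epsilon>0$ and any $r$,
\begin{equation}\label{eq:local}
 \Prob(\cN(s)=m)+|\tilde P(s,m)|=O\big((s+|m|)^{-r}\big)\qquad\text{if }|m-2s|\ge s^\epsilon,\ s\ge1.
\end{equation}
For the probability this follows from Eq.~\eqref{eq:tail}. For $\tilde P$, each integration by parts in $u$ gains a factor $O(\ln(2s)/|2s-m|)$.

Second, the approximation is exactly normalised:
\begin{equation}\label{eq:mass}
 \sum_{m\in\Z}\tilde P(s,m)=\sum_{v\in I_0}\chi(u)\,C(v)\,[R_v,1]=1.
\end{equation}
Indeed, for $v\in I_0$, integrating Eq.~\eqref{eq:Q} over the square gives $2\pi\ui u\,w_{j+1,n}=(\gamma+j)w_{jn}$. If $u\ne0$, then $w_{0n}=0$ and so all the $w_{jn}$ vanish. If $u=0$, then $v=0$ and $C=w_{00}=1$. In that case $w_{j0}(0)=0$ for $1\le j<L$ by the same relation, and for $j=L$ by construction.

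\subsection{Amplitudes}

The constants $C(v)$ are evaluated through the discrete Pr\"ufer phases. Let $\alpha_0,\alpha_1,\dots$ be independent and rotation invariant in the unit disc, with $\Prob(|\alpha_l|^2\ge r)=(1-r)^{\beta(l+1)/2}$. Define
\[
 \psi_0(\theta)=\theta,\qquad\psi_{l+1}=\psi_l+\theta-2\Im\ln(1-\alpha_l\ue^{\ui\psi_l}),\qquad V_l(\theta)=\psi_l(\theta)-(l+1)\theta.
\]
Two known results are used.
\begin{itemize}
\item As $l\to\infty$, $\psi_l(\lambda/l)-\psi_l(0)$ converges in distribution to $\Psi_\lambda(1)$, jointly for finitely many $\lambda$ \cite{KS}.
\item There is a Gaussian field on the circle, with covariance $-(4/\beta)\ln|\ue^{\ui\theta}-\ue^{\ui\theta'}|$, with the following property. For small real $r$, the conditional expectation given $\alpha_0,\dots,\alpha_{l-1}$ of its multiplicative chaos with parameter $r$ has density $\ue^{rV_l(\theta)}/\langle\ue^{rV_l(\theta)}\rangle$ \cite[Theorem~2 and Proposition~4]{LN}.
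\end{itemize}

By rotation invariance, $V_l(\theta)$ at a single point is distributed as the sum of the independent variables $-2\Im\ln(1-\alpha_{j-1})$, $j\le l$. The binomial series gives $\langle(1-\alpha_{j-1})^{-a}(1-\bar\alpha_{j-1})^a\rangle={}_2F_1(a,-a;1+\beta j/2;1)$. By Gauss' formula this is the $j$-th factor in Eq.~\eqref{eq:h}. Thus, for imaginary $a$,
\begin{equation}\label{eq:one}
 \langle\ue^{\ui aV_l(\theta)}\rangle\sim h(a)\,l^{-2a^2/\beta}.
\end{equation}

For three distinct points $\theta_i$ and real $r_i$, put
\[
 Z_l=\prod_{i=1}^3\frac{\ue^{r_iV_l(\theta_i)}}{\langle\ue^{r_iV_l(\theta_i)}\rangle},\qquad\rho_l=\langle Z_l\rangle,\qquad
 \zeta_l^{ij}=\frac{\langle Z_l\,\ue^{\ui\psi_l(\theta_i)-\ui\psi_l(\theta_j)}\rangle}{\rho_l}.
\]
The increments of $V_l$ are bounded by $\pi|\alpha_l|$ and have conditional mean zero. Their conditional covariances are $(4/\beta l)\cos[\psi_l(\theta_i)-\psi_l(\theta_j)]+O(l^{-2})$. Taylor expansion gives, uniformly in the points,
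\[
 \frac{\rho_{l+1}}{\rho_l}=1+\frac4{\beta l}\sum_{i<j}r_ir_j\Re\zeta^{ij}_l+O(l^{-3/2}),\qquad
 \zeta^{ij}_{l+1}=\ue^{\ui(\theta_i-\theta_j)}\zeta^{ij}_l+O(l^{-1}).
\]
Let $\delta$ be the least distance between the points $\ue^{\ui\theta_i}$. The second relation says that $(1-\ue^{\ui(\theta_i-\theta_j)})\zeta_l^{ij}=\zeta_l^{ij}-\zeta_{l+1}^{ij}+O(1/l)$. Since $|\zeta_l^{ij}|\le1$, summation by parts yields $\sum_{l'\ge l}\zeta^{ij}_{l'}/l'=O(1/l\delta)$. So $\rho_l$ has a limit, continuous in the distinct points, and
\begin{equation}\label{eq:rho}
 \ln\rho_l=\ln\rho_\infty+O\big((l\delta)^{-1}+l^{-1/2}\big).
\end{equation}

For small $r_i$ the chaos measures have finite third moments \cite{RV}, so their conditional expectations converge in $L^3$. Integrate $Z_l$ against three test functions with disjoint supports and let $l\to\infty$. This identifies $\rho_\infty$ with the Gaussian three-point function,
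\[
 \rho_\infty=\prod_{i<j}|\ue^{\ui\theta_i}-\ue^{\ui\theta_j}|^{-4r_ir_j/\beta}.
\]

Now let $a$ and $b$ be small and imaginary. Choose $(\theta_1,\theta_2,\theta_3)=(2\pi s/l,-2\pi s/l,0)$ and $(r_1,r_2,r_3)=\ui(a,-b,b-a)$. Then $\sum_ir_iV_l(\theta_i)$ converges in distribution to $2\pi\ui[a(X(s)-s)+b(Y(s)-s)]$. When Eqs.~\eqref{eq:one} and \eqref{eq:rho} are combined, the powers of $l$ cancel. The same estimate with $2r_i$ gives uniform integrability. Therefore
\[
 \langle e_v(X(s)-s,Y(s)-s)\rangle=h(a)h(b)h(a-b)\,2^{-4ab/\beta}(2\pi s)^{-\gamma(v)}\big(1+O(1/s)\big).
\]
By Eq.~\eqref{eq:Cim}, analytic continuation and continuity,
\begin{equation}\label{eq:C}
 C(v)=h(a)\,h(b)\,h(a-b)\,2^{-4ab/\beta}\,(2\pi)^{-\gamma(v)}\qquad\text{for all }|\Re n|\le1.
\end{equation}

\subsection{Gaussian form and variances}\label{sec:var}

Let $\eta=\min(1/2,3/\beta)$, take $\tau\ge\eta$, and let $\epsilon>0$ be small. Suppose that $t=2s-k$ satisfies $|t|\le k^\epsilon$. At a cost $O(k^{-\eta})$, one may keep only $n=j=0$ in Eq.~\eqref{eq:count} and replace $s^{-u^2/\beta}$ by $(k/2)^{-u^2/\beta}$. Here $w_{00}=\omega^2$, where $\omega(u)=\int_0^1\ue^{-\ui\pi ux}\ud x$. Using Eq.~\eqref{eq:C},
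\begin{gather}
 \Prob(\cN(s)=m)=\int_0^1\varrho_k(2s-m-x)\,\ud x+O(k^{-\eta}),\nonumber\\
 \varrho_k(t)=\frac12\int\chi(u)\,h(u/2)^2\,\omega(u)\,(2\pi k)^{-u^2/\beta}\,\ue^{\ui\pi ut}\,\ud u.\label{eq:varrho}
\end{gather}
Sum over $m\ge k$. By Eq.~\eqref{eq:local}, and the same decay for $\varrho_k$, only $O(k^\epsilon)$ terms matter. This gives
\begin{equation}\label{eq:cdf}
 \Prob(2s_k-k\le t)=\int_{-\infty}^t\varrho_k(t')\,\ud t'+O(k^{\epsilon-\eta}).
\end{equation}
For $|t|>k^\epsilon$ the same tail bounds make the error smaller than any power of $1/(k+|t|)$.

As $\epsilon$ is arbitrary, every moment of $2s_k-k$ agrees with that of $\varrho_k$ up to $O(k^{-\eta/2})$. The latter are read off from
\[
 \ln\int\varrho_k(t)\,\ue^{-\ui\pi ut}\ud t=-\frac{\ui\pi u}2-u^2\Big[\frac{\ln(2\pi k)}\beta+\frac{\kappa_\beta}2+\frac{\pi^2}{24}\Big]+O(u^4),
\]
in which the remainder does not depend on $k$. This proves Eq.~\eqref{eq:var}, and also that $\mu_k-k/2\to1/4$. Rescaling $u$ by $\sqrt{\ln k}$ in Eq.~\eqref{eq:varrho} shows, by dominated convergence, that $\varrho_k$ differs from the Gaussian of the same mean and variance by $o(1/\sqrt{\ln k})$, uniformly in $t$. With Eq.~\eqref{eq:cdf}, this proves Eq.~\eqref{eq:gauss}.

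\subsection{Means and the odd-even effect}\label{sec:mean}

By Eq.~\eqref{eq:dual}, $\mu_k=\int_0^\infty\Prob(\cN(s)<k)\,\ud s$. For $s\ge1$ replace the integrand by $\sum_{m<k}\tilde P(s,m)$. When $|2s-k|\le k^{2\epsilon}$, the error is $O(k^{\epsilon-\tau})$ by Eqs.~\eqref{eq:count} and \eqref{eq:local}. For larger $s$ it is negligible by Eq.~\eqref{eq:local}. For smaller $s$ it is negligible too, since Eq.~\eqref{eq:mass} turns it into a sum over $m\ge k$. Hence
\begin{equation}\label{eq:sum}
 \mu_k=1+\sum_{m<k}\Delta_m+O(k^{3\epsilon-\tau}),\qquad\Delta_m=\int_1^\infty\tilde P(s,m)\,\ud s,
\end{equation}
where the sum over negative $m$ converges.

Each term of $\Delta_m$ has an amplitude $H(u,s)=\varphi(u)s^{-j-(u^2+3n^2)/\beta}$, with $\varphi$ smooth and compactly supported. Restrict the integral to $|s-m/2|\le\sqrt m$ and Taylor expand $H$ in $s$ about $m/2$. The remainder after $r$ terms contributes $O(m^{(1-r)/2})$. In each retained term extend the integral to the real line. Both changes of range cost less than any power of $1/m$, by integration by parts in $u$. Fourier inversion then gives the complete asymptotic expansion
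\begin{equation}\label{eq:symbol}
 \int_1^\infty\ud s\int\ud u\,H(u,s)\,\ue^{\ui\pi u(2s-m)}\sim\sum_{l\ge0}\frac1{l!}\Big(\frac\ui{2\pi}\Big)^l\partial_u^l\partial_s^lH(0,m/2).
\end{equation}
The $l$-th term is $m^{-j-l-3n^2/\beta}$ times a polynomial in $\ln m$. It remains to find the first coefficients.

For $n=\pm1$ one has $w_{0n}(0)=|\int_0^1\ue^{\ui\pi x}\ud x|^2=4/\pi^2$. Equation~\eqref{eq:C} gives $C_n(0)=h(\frac12)^2h(1)2^{1/\beta}(2\pi)^{-3/\beta}$. These two waves therefore contribute
\begin{equation}\label{eq:alt}
 2A_\beta(-1)^mm^{-3/\beta}
\end{equation}
to $\Delta_m$ at leading order.

For $n=0$, recall that $w_{j0}(0)=\delta_{j0}$. The derivative $w_{10}'(0)$ is also needed. At $v=0$,
\[
 \cL^*1=\frac4\beta\big[\cos2\pi x+\cos2\pi y+\cos2\pi(x+y)\big].
\]
So $Q_1|_{u=0}$ is $(2/\pi\beta)(\sin2\pi x+\sin2\pi y)$ plus waves which depend on both $x$ and $y$. Next, $[Q_1,e_v]=O(u^2)$. For $L=1$ it vanishes by construction. Otherwise, pairing Eq.~\eqref{eq:Q} at $j=1$ with $e_v$ gives $(1+\gamma)[Q_1,e_v]=-[Q_1,\cL e_v]$, and $\cL e_v=O(u^2)$. Since $e_v=\ue^{\ui\pi u(x+y)}$,
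\[
 w_{10}'(0)=-\ui\pi\,\big[Q_1|_{u=0},\,x+y\big]=\frac{2\ui}{\pi\beta}.
\]
In Eq.~\eqref{eq:symbol} the terms with $j+l=1$ vanish. The terms $(j,l)=(2,0),(1,1),(0,2)$ equal $(m/2)^{-2}$ times $0$, $1/(\pi^2\beta)$ and $-1/(4\pi^2\beta)$. Including the factor $1/2$ in Eq.~\eqref{eq:count}, the smooth part of $\Delta_m$ begins with
\begin{equation}\label{eq:smooth}
 \frac12+\frac3{2\pi^2\beta m^2}.
\end{equation}

Insert these expansions in Eq.~\eqref{eq:sum}. The smooth terms are summed by the Euler--Maclaurin formula, and Eq.~\eqref{eq:smooth} produces $k/2-3/(2\pi^2\beta k)$. The alternating terms are summed by Boole's formula, and Eq.~\eqref{eq:alt} produces $-(-1)^kA_\beta k^{-3/\beta}$. The constant of summation is $1/4$ by section~\ref{sec:var}. Since $\tau<12/\beta$ and $\epsilon>0$ are arbitrary, Eq.~\eqref{eq:mean} is proved.

\subsection{Application to the GOE, GUE and GSE}

For the classical ensembles the product in Eq.~\eqref{eq:h} reduces to Barnes $G$-functions, through $G(z+1)=\Gamma(z)G(z)$ and the duplication formula. The constants are collected in Table~\ref{tab}.

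\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|}
\hline
Ensemble&$3/\beta$&$A_\beta$&$\kappa_\beta$\\\hline\hline
GOE&$3$&$4\pi^{-4}$&$2(1+\gamma_E)-\frac{5\pi^2}{12}$\\\hline
GUE&$\frac32$&$2^{3/2}\pi^{-7/2}\,G(\frac32)^2G(\frac52)^2$&$1+\gamma_E-\frac{\pi^2}6$\\\hline
GSE&$\frac34$&$2^{1/4}\pi^{-9/4}\,G(\frac54)^2G(\frac74)^4G(\frac94)^2/G(\frac32)^4$&$\frac{1+\gamma_E+\ln2}2-\frac{5\pi^2}{48}$\\\hline
\end{tabular}
\caption{Exponent and amplitude of the odd-even effect, and the constant in the variance. Here $\gamma_E$ is Euler's constant.}\label{tab}
\end{table}

For the GUE, the two-point approximation of Ref.~\cite{SLTB} expands as
\[
 \frac k2+\frac14-\frac1{2\pi^2k}+\frac{(-1)^k}{\pi^4k^3}+\cdots.
\]
Equation~\eqref{eq:mean} confirms the offset $1/4$, but the true $1/k$ term is larger by a factor $3/2$. The true alternation has the opposite sign and decays only as $k^{-3/2}$. This is in line with the enhanced odd-even effect reported there for the standard map. For $\beta>3$, which includes the GSE, the alternation is the leading correction to $k/2+1/4$.

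For $\beta=1,2,4$ the known number variances \cite{Mehta} can be written as $\Sigma^2(k)=(2/\pi^2\beta)\ln(2\pi k)+\kappa_\beta/\pi^2+1/6+o(1)$. Equation~\eqref{eq:var} thus becomes
\[
 \sigma_k^2=\tfrac14\Sigma^2(k)-\tfrac1{48}+o(1).
\]
The shift from the estimate $\frac14\Sigma^2((k+1)/2)$ of Ref.~\cite{SLTB} therefore tends to $\ln2/(2\pi^2\beta)-1/48$.

The exact formulas of section~\ref{sec:exact} give an independent check of $A_1$. At $z=-1$ the kernel $B_1=4\sin(\pi ps)\cos(\pi qs)/(\pi p)$ has rank one, and Eq.~\eqref{eq:E} reduces to
\[
 \big\langle(-1)^{\cN(s)}\big\rangle=\frac2\pi\Si(2\pi s)-1+\Big[2-\frac4\pi\Si(\pi s)\Big]\frac{\sin\pi s}{\pi s},
\]
where $\Si$ is the sine integral. The leading non-oscillating term at large $s$ is $2/(\pi^4s^3)$. Step~(v) of section~\ref{sec:count}, with $\nu=1/2$, gives $(8/\pi^2)C_1(0)s^{-3}=A_1/(2s^3)$ for the same term. The two agree, since $A_1=4/\pi^4$.

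\section{Ratio statistics of $k$CN/$(k+1)$CN}\label{sec:ratio}

The ratios $r_k=s_k/s_{k+1}$ can be measured without unfolding, and $r_1$ is the ratio CN/2CN of Ref.~\cite{SLTB}. For $0<x<y$, take $f=z$ on $[0,x]$, $f=0$ on $(x,y]$ and $f=1$ beyond. The coefficient $H_k(x,y)$ of $z^k$ in $E_\beta[f]$ is $\Prob(s_k\le x,\ s_{k+1}>y)$. It is given by Eq.~\eqref{eq:E} with the kernels
\begin{gather*}
 B_2=S_+^y-zS_+^x,\qquad B_-=S_-^y-zS_-^x,\qquad
 B_4=\frac12\big(S_+^{2y}-zS_+^{2x}\big)+\frac q{2p}\big(S_-^{2y}-zS_-^{2x}\big),\\
 B_1=B_2+z(1-z)\frac qpS_-^x+2z\,\frac{\sin\pi px}{\pi p}\,(\cos\pi qx-\cos\pi qy),\\
 \phi_1=1-\cos\pi qy-z(1-\cos\pi qx).
\end{gather*}
These are analytic in $x$, $y$ and $z$, and so are the determinants. The JPD of $s_k$ and $s_{k+1}$ is therefore $-\partial_x\partial_yH_k$. For the GOE, GUE and GSE, and for every $k$, the exact density of the ratio is
\begin{equation}\label{eq:ratio}
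 P(r_k)=-\int_0^\infty y\,(\partial_x\partial_yH_k)(r_ky,y)\,\ud y,\qquad0<r_k<1.
\end{equation}

\section{Summary and discussion}

Exact densities have been obtained for the CN, FN and $k$CN spacings and for the ratios $k$CN/$(k+1)$CN in the three classical ensembles, Eqs.~\eqref{eq:dens} and \eqref{eq:ratio}. The kernels are analytic on a fixed interval, so they are suited to the quadrature method of Ref.~\cite{Bornemann}. No numerical evaluation is attempted here.

For every $\beta>0$ the $k$CN spacing has been shown to become Gaussian, with an explicit variance and with a mean that alternates at order $k^{-3/\beta}$. The alternation measures how slowly the spectra on the two sides of a level lose their common alignment with it. It has no counterpart for the one-sided distance $x_{i+k}-x_i$, whose mean is exactly $k$.

The expansion \eqref{eq:mean} stops short of the order $k^{-12/\beta}$. There the waves with $n=\pm2$ enter, and the divisors in Eq.~\eqref{eq:Q} may vanish. Its continuation is left open, as is the distribution of the ratios for general $\beta$, which requires more than two phases.

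\end{document}
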